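\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tcut}{t_{\operatorname{cut}}}

\title{Geodesics on Sol-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal synthesis of two families of left-invariant structures on the solvable groups $\R\ltimes_A\R^n$. The first consists of the Riemannian metrics $dz^2+\sum_i e^{-2a_iz}dx_i^2$, in every dimension and for arbitrary real exponents. The second consists of all left-invariant Riemannian and sub-Riemannian structures on the three-dimensional groups with $\det A<0$. In both families the height of a geodesic is a one-dimensional oscillator, and we prove that the cut time equals its period. This proves Coiculescu's conjecture on the groups interpolating between Sol and hyperbolic space, and extends it to all dimensions. For $\det A<0$ it also answers a question of Da Silva, Grama, Novaes and Quispe Tusco. The proof combines a weighted Poincar\'e inequality along the oscillator with the Hadamard technique and a density argument.
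\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among Thurston's eight geometries, Sol is the one whose shortest paths were understood last. It is the space $\R^3$ with the metric $dz^2+e^{-2z}dx^2+e^{2z}dy^2$. Its geodesics were described by Grayson \cite{Grayson} and Troyanov \cite{Troyanov}, but its cut locus was found only much later, by Coiculescu and Schwartz \cite{CS}. The height $z$ of a typical geodesic is periodic, and they proved that such a geodesic minimizes length for exactly one period.

In this paper we study the same question on the groups $\R\ltimes_A\R^n$, where $A$ is a diagonal matrix with real entries $a_1,\dots,a_n$. We call them \emph{Sol-type groups}. The basic left-invariant metric on such a group is
\begin{equation}\label{metric}
 dz^2+e^{-2a_1z}dx_1^2+\dots+e^{-2a_nz}dx_n^2 .
\end{equation}
When the exponents all have the same sign the curvature is nonpositive and the cut locus is empty. When both signs occur, the curvature changes sign and the geodesics oscillate. The family includes the horocyclic products of two real hyperbolic spaces of arbitrary dimensions and curvatures.

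Let us recall what is known. Coiculescu \cite{Coiculescu} studied the exponents $(1,-\alpha)$, which connect Sol to hyperbolic space. He conjectured that for every $\alpha\in(0,1]$ a geodesic is minimizing precisely up to one period, and he proved this for $\alpha=1/2$. The proofs for $\alpha=1$ and $\alpha=1/2$ use an expression for the period as an elliptic integral. We know of no determination of the cut time for other ratios of two exponents of opposite signs, or for three or more distinct nonzero exponents of mixed signs.

The sub-Riemannian problem has a parallel history. In the classification of Agrachev and Barilari \cite{AB}, the three-dimensional groups with $\det A<0$ form a continuous family. Its unimodular member is $\operatorname{SH}(2)$, the group underlying Sol, whose optimal synthesis is due to Butt, Sachkov and Bhatti \cite{BSB}. Geodesics on non-unimodular members were studied by Mazhitova \cite{Mazhitova}. Recently Da Silva, Grama, Novaes and Quispe Tusco \cite{DGNQ} showed that, on three-dimensional solvable groups, the period of the vertical part of the Hamiltonian flow bounds the cut time from above. They asked when the two are equal.

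Our main result, Theorem~\ref{main}, is that \emph{the cut time of every geodesic equals the period of its height}, and is infinite if the height is not confined to a potential well. We prove it for all the metrics \eqref{metric}, and for all left-invariant Riemannian and sub-Riemannian structures on the three-dimensional groups with $\det A<0$. We also describe the cut locus and count the minimizers that reach it. As consequences we obtain the injectivity radius of \eqref{metric} and the cut time of exponentially warped products with arbitrary complete fibers. We do not treat general left-invariant metrics when $n\geq3$, nor when $n=2$ and $\det A>0$.

The strategy comes from the work of Albert, Borza and Gordina on Grushin spaces \cite{ABG}. There Hamilton's equations are reduced to one-dimensional oscillators and quadratures, and a reflection of each oscillator gives a candidate cut time. A Jacobian is shown not to vanish before that time, the extended Hadamard technique \cite[Chapter~13]{ABB} gives global optimality, and degenerate initial data are reached by density. We follow these steps with two changes. First, our oscillator has no explicit solution, so the computation of the Jacobian is replaced by a Poincar\'e inequality. Second, we do not apply the Hadamard technique to the exponential map, which would require a preliminary study of the shape of the candidate cut locus. We apply it to a map defined on the space of periodic orbits, whose target is convex.

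In Section~2 we collect the facts about geodesics that we need. Section~3 introduces the two families of structures and their Hamiltonian system. In Section~4 we define the candidate cut time, show that it is an upper bound, and prove the Poincar\'e inequality. The lower bound is proved in Section~5 for the metrics \eqref{metric}, and in Section~6 for the three-dimensional structures. Section~7 deals with the remaining covectors and draws the consequences.

\section{Preliminaries on sub-Riemannian geometry}

Every structure in this paper is left-invariant, and is either Riemannian or three-dimensional contact. In particular there are no nonconstant abnormal curves. A \emph{geodesic} is a locally minimizing horizontal curve of unit speed. Its \emph{cut time} is
\[
 \tcut(\gamma):=\sup\{t>0:\gamma|_{[0,t]}\text{ is minimizing}\}.
\]
The \emph{cut locus} $\operatorname{Cut}(o)$ is the set of points $\gamma(\tcut(\gamma))$, where $\gamma$ starts at $o$ and has finite cut time. We use the following standard facts, for which we refer to \cite[Chapters 3, 4 and 8]{ABB}.

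\begin{enumerate}
\item[(P1)] Closed balls are compact, and any two points are joined by a minimizer. Geodesics are the projections of the solutions of Hamilton's equations on the level $H=1/2$, and each geodesic has exactly one such lift. We may therefore write $\tcut(\lambda)$, where $\lambda$ is the initial covector.
\item[(P2)] A geodesic $\gamma$ is not minimizing beyond time $T$ if the exponential map is singular at $T\lambda$. The same holds if a different geodesic from $\gamma(0)$ reaches $\gamma(T)$ at time $T$.
\item[(P3)] If $\lambda_k\to\lambda$, then $\tcut(\lambda)\geq\limsup_k\tcut(\lambda_k)$. This is because a limit of minimizers is a minimizer.
\end{enumerate}

The Hadamard technique rests on the following classical statement.

\begin{theorem}\label{hadamard}
Let $\Psi:X\to Y$ be a proper local diffeomorphism, with $Y$ connected and $X$ nonempty. Then $\Psi$ is a surjective covering map. If moreover $X$ is connected and $Y$ is simply connected, then $\Psi$ is a diffeomorphism.
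\end{theorem}

\section{Sol-type groups and Hamiltonian theory}

\subsection{Sol-type groups}
Let $A=\operatorname{diag}(a_1,\dots,a_n)$. We equip $\R\times\R^n$ with the product
\[
 (z,x)\cdot(z',x')=(z+z',\,x+e^{zA}x'),
\]
and write $o=(0,0)$. Given $v_1,\dots,v_m\in\R^n$, we consider the structure generated by the left-invariant vector fields $\partial_z$ and $(e^{zA}v_k)\cdot\partial_x$, $1\leq k\leq m$. It depends only on the matrix $\Gamma=\sum_kv_kv_k^{\mathsf T}$. We study two cases.
\begin{enumerate}
\item[(O)] The \emph{orthogonal case}: $n$ and $A$ are arbitrary, and $\Gamma$ is the identity. This is the metric \eqref{metric}.
\item[(T)] The \emph{three-dimensional case}: $n=2$, $a_1>0>a_2$, and
$\Gamma=\left(\begin{smallmatrix}1&g\\ g&1\end{smallmatrix}\right)$ with $|g|\leq1$. The structure is Riemannian if $|g|<1$, and contact if $|g|=1$.
\end{enumerate}

\begin{lemma}
Let $B$ be a real $2\times2$ matrix with $\det B<0$. Every left-invariant Riemannian or bracket-generating sub-Riemannian structure on $\R\ltimes_B\R^2$ is isometric to one of type \textup{(T)}.
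\end{lemma}

\begin{proof}
Let $\mathfrak d$ be the horizontal subspace of the Lie algebra and $\mathfrak n=\R^2$ the abelian ideal. Since $\mathfrak d\not\subset\mathfrak n$, there is a unit vector $E_0\in\mathfrak d$ orthogonal to $\mathfrak d\cap\mathfrak n$. The restriction of $\operatorname{ad}E_0$ to $\mathfrak n$ is a nonzero multiple of $B$, so it has eigenvalues $a_1>0>a_2$. Choose an eigenbasis of $\mathfrak n$, and use the coordinates $(z,x)\mapsto\exp(x)\exp(zE_0)$. The structure then has the form above, where the $v_k$ are an orthonormal basis of $\mathfrak d\cap\mathfrak n$. If a diagonal entry of $\Gamma$ vanished, $\mathfrak d$ would lie in a proper subalgebra. We can therefore rescale the eigenbasis so that both diagonal entries equal $1$.
\end{proof}

\subsection{Hamilton's equations for Sol-type groups}
Let $(\zeta,p)$ be the momenta conjugate to $(z,x)$, and set
\[
 M(z):=e^{zA}\Gamma e^{zA},\qquad V_p(z):=\langle M(z)p,p\rangle .
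\]
The Hamiltonian is $H=\frac12(\zeta^2+V_p(z))$. Thus $p$ is constant, $\zeta=z'$, and geodesics satisfy
\begin{equation}\label{hamilton}
 z''=-\tfrac12V_p'(z),\qquad z'^2+V_p(z)=1,\qquad x'=M(z)p .
\end{equation}

\begin{definition}
The momentum $p$ is \emph{confining} if $V_p(z)\to+\infty$ as $z\to\pm\infty$.
\end{definition}

In case (O) we have $V_p=\sum_ip_i^2e^{2a_iz}$, and $p$ is confining when the exponents $a_i$ with $p_i\neq0$ take both signs. In case (T), $p$ is confining when $p_1p_2\neq0$. We can then write $p_i=\varepsilon_ire^{a_is}$ with $\varepsilon_i=\pm1$, $r>0$ and $s\in\R$. This gives
\begin{equation}\label{normal form}
 V_p(z)=r^2U(z+s),\qquad U(z):=e^{2a_1z}+2\sigma e^{(a_1+a_2)z}+e^{2a_2z},\qquad \sigma:=\varepsilon_1\varepsilon_2g .
\end{equation}

\begin{lemma}\label{single well}
If $p$ is confining, then $V_p$ has exactly one critical point, and it is a nondegenerate minimum.
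\end{lemma}

\begin{proof}
In case (O) we have $V_p''>0$. In case (T) with $\sigma=-1$, the function $U$ is the square of $e^{a_1z}-e^{a_2z}$, which has positive derivative and vanishes at $0$.

Suppose that $\sigma>-1$. Put $y=(a_1-a_2)z$ and $\mu=(a_1+a_2)/(a_1-a_2)\in(-1,1)$, so that $U=2e^{\mu y}(\cosh y+\sigma)$. The function $F(y):=\log(U/\min U)$ satisfies
\begin{equation}\label{F}
 F'=\mu+m,\qquad m:=\frac{\sinh y}{\cosh y+\sigma},\qquad F''=\frac{1+\sigma\cosh y}{(\cosh y+\sigma)^2}.
\end{equation}
The odd function $m$ tends to $1$ at $+\infty$. It increases on the interval $I:=\{1+\sigma\cosh y>0\}$ and decreases on each component of $\R\setminus I$. Hence $|m|>1$ outside $I$. It follows that $F'$ has exactly one zero $y_0$, and that $y_0\in I$.
\end{proof}

Consequently, if $p$ is confining, the height $z$ either is constant or oscillates periodically across the interval $[z_-,z_+]=\{V_p\leq1\}$.

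\section{Cut and conjugate times in Sol-type groups}

\subsection{The candidate cut time}
Let $\lambda=(\zeta,p)$ be a covector at $o$ with $\zeta^2+V_p(0)=1$. We call $\lambda$ \emph{oscillating} if $p$ is confining and $z$ is not constant. We call it \emph{stationary} if $p$ is confining and $z\equiv0$. Define
\begin{equation}\label{tau}
 \tau(\lambda):=
 \begin{cases}
 \displaystyle 2\int_{z_-}^{z_+}\frac{dz}{\sqrt{1-V_p(z)}}, & \lambda\text{ oscillating},\\[4mm]
 2\pi\big/\sqrt{V_p''(0)/2}, & \lambda\text{ stationary},\\[1mm]
 +\infty, & p\text{ not confining}.
 \end{cases}
\end{equation}
The first value is the least period of $z$. The second is the limit of the first as the amplitude tends to zero. The same definition applies to geodesics starting at any point, and it is invariant under left translations. The following upper bound is the familiar one, compare \cite{CS,Coiculescu,DGNQ}.

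\begin{proposition}\label{upper}
For every $\lambda$ we have $\tcut(\lambda)\leq\tau(\lambda)$.
\end{proposition}

\begin{proof}
Write $\tau=\tau(\lambda)$. Let $\lambda$ be oscillating, and suppose that its geodesic $\gamma$ is minimizing on $[0,\tau+\epsilon]$. Choose $\delta\in[0,\epsilon)$ with $z'(\delta)\neq0$. The geodesic leaving $\gamma(\delta)$ with covector $(-z'(\delta),p)$ has height $t\mapsto z(\delta-t)$. The integral of $M(z)$ over a period does not change under this reflection. So this second geodesic reaches $\gamma(\delta+\tau)$ at time $\tau$, which contradicts (P2).

Let $\lambda$ be stationary, and put $\omega=2\pi/\tau$. The derivative of the solution of \eqref{hamilton} with respect to $\zeta$ is
\[
 \delta z(t)=\frac{\sin\omega t}{\omega},\qquad \delta x(t)=M'(0)p\int_0^t\delta z .
\]
Both vanish at $t=\tau$. Thus $\tau$ is a conjugate time, and (P2) applies.
\end{proof}

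\subsection{A Poincar\'e inequality along the oscillator}
The next estimate plays the role of the lower bound on conjugate times in \cite{ABG}. Its first step is the standard test-function bound for one-dimensional spectral gaps, as in \cite{ChenWang}. The point is to use a different test function for each exponent.

\begin{theorem}\label{poincare}
Let $a_i\neq0$ and $k_i>0$ for $1\leq i\leq n$. Suppose that $Z:[0,1]\to\R$ satisfies
\[
 Z''=-\sum_ia_iw_i,\qquad w_i:=k_ie^{2a_iZ},\qquad Z'(0)=Z'(1)=0,\qquad Z'>0\text{ on }(0,1).
\]
Then every nonconstant $\eta\in C^1([0,1])$ satisfies
\[
 \sum_i2a_i^2\int_0^1w_i(\eta-\bar\eta_i)^2<\int_0^1\eta'^2,
 \qquad\text{where }\ \bar\eta_i:=\frac{\int_0^1w_i\eta}{\int_0^1w_i}.
\]
\end{theorem}

\begin{proof}
Put $S=\sum_j2a_j^2w_j$, so that $Z'''=-SZ'$. Fix $i$, write $a=a_i$ and $d\nu=e^{2aZ}ds$, and define
\[
 \varphi:=e^{2aZ/3}Z',\qquad \psi:=-e^{-2aZ}\varphi'=-e^{-4aZ/3}\Bigl(Z''+\frac{2a}{3}Z'^2\Bigr).
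\]
When we differentiate $\psi$, the terms in $Z'Z''$ cancel, and we are left with
\begin{equation}\label{psi}
 \psi'=e^{-4aZ/3}Z'\Bigl(S+\frac89a^2Z'^2\Bigr)>0\qquad\text{on }(0,1).
\end{equation}
Since $\varphi(0)=\varphi(1)=0$, we have $\int_u^1\psi\,d\nu=\varphi(u)=-\int_0^u\psi\,d\nu$ for $0<u<1$. Therefore
\[
 \iint_{s<u<t}\bigl(\psi(t)-\psi(s)\bigr)\,d\nu(s)\,d\nu(t)=\nu([0,1])\,\varphi(u).
\]
By the Cauchy--Schwarz inequality, $(\eta(t)-\eta(s))^2\leq(\psi(t)-\psi(s))\int_s^t\eta'^2/\psi'$ for $s<t$. Integrating over $s<t$ and using Fubini's theorem, we obtain
\[
 \int_0^1(\eta-\bar\eta_i)^2d\nu
 =\frac1{\nu([0,1])}\iint_{s<t}(\eta(t)-\eta(s))^2\,d\nu(s)\,d\nu(t)
 \leq\int_0^1\frac{\varphi}{\psi'}\,\eta'^2 .
\]
By \eqref{psi}, $\varphi/\psi'=e^{2aZ}/(S+\frac89a^2Z'^2)$. Multiplying by $2a_i^2k_i$ and summing over $i$ gives
\[
 \sum_i2a_i^2\int_0^1w_i(\eta-\bar\eta_i)^2\leq\int_0^1\Biggl(\sum_i\frac{2a_i^2w_i}{S+\frac89a_i^2Z'^2}\Biggr)\eta'^2 .
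\]
The numerators add up to $S$, so the sum in parentheses is less than $1$ on $(0,1)$.
\end{proof}

\section{Hadamard technique in the orthogonal case}

Until Theorem~\ref{lower O}, we assume that the exponents $a_i$ are nonzero and take both signs. Consider the convex sets
\[
 \Lambda:=\Bigl\{c\in(0,\infty)^n:\sum_ia_ic_i=0\Bigr\},\qquad D:=\Bigl\{q\in\Lambda:\sum_iq_i<1\Bigr\}.
\]
Let $\Lambda_-$, $\Lambda_0$ and $\Lambda_+$ be the subsets of $\Lambda$ on which $2\sum_ia_i^2c_i-\pi^2$ is negative, zero and positive, respectively. They are convex too.

\begin{definition}
A \emph{profile} for $c\in\Lambda$ is a function $Z\in C^2([0,1])$ with $Z'(0)=Z'(1)=0$ and $Z'>0$ on $(0,1)$, such that
\begin{equation}\label{profile}
 Z''=-\sum_ia_ik_ie^{2a_iZ},\qquad k_i:=\frac{c_i}{\int_0^1e^{2a_iZ}}.
\end{equation}
It is \emph{normalized} if $\sum_ia_ik_i=0$.
\end{definition}

Adding a constant $b$ to a profile gives another profile for the same $c$, and multiplies $k_i$ by $e^{-2a_ib}$. Exactly one choice of $b$ gives a normalized profile.

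For $q\in D$, the potential $V(z)=\sum_iq_ie^{2a_iz}$ attains its minimum at $0$, and $V(0)<1$. Let $z_q$ be the solution of $z''=-\frac12V'(z)$ that starts at rest from the negative root of $V=1$. Let $h(q)$ be its half-period, which is smooth in $q$ by the implicit function theorem. Set
\[
 Z_q(s):=z_q(h(q)s),\qquad \Psi_i(q):=h(q)^2q_i\int_0^1e^{2a_iZ_q}.
\]
Then $Z_q$ solves \eqref{profile} with $c=\Psi(q)$ and $k=h^2q$. Integrating that equation shows that $\Psi(q)\in\Lambda$. So $Z_q$ is a normalized profile for $\Psi(q)$. Conversely, a normalized profile $Z$ for $c$ is equal to $Z_q$, with $\Psi(q)=c$, where
\begin{equation}\label{recover}
 q=k/h^2,\qquad h^2=Z'^2+\sum_ik_ie^{2a_iZ}=\sum_ik_ie^{2a_iZ(0)}.
\end{equation}
Thus the normalized profiles for $c$ correspond to the points of $\Psi^{-1}(c)$.

\begin{theorem}\label{diffeo}
The map $\Psi$ is a diffeomorphism from $D$ onto $\Lambda_+$.
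\end{theorem}

\begin{proof}
We prove that i) $\Psi:D\to\Lambda$ is a local diffeomorphism, ii) it is proper over $\Lambda\setminus\Lambda_0$, and iii) its image lies in $\Lambda_+$. Theorem~\ref{hadamard} then gives the result, since $D$ and $\Lambda_+$ are convex.

\smallskip
\textbf{Proof of i).} Let $\dot q$ be a tangent vector with $d\Psi(\dot q)=0$, and let $\eta$ be the derivative of $Z_q$ in the direction $\dot q$. Differentiating \eqref{profile} with $c$ fixed, we get, in the notation of Theorem~\ref{poincare},
\[
 \dot k_i=-2a_i\bar\eta_ik_i,\qquad \eta''=-\sum_i2a_i^2w_i(\eta-\bar\eta_i),\qquad \eta'(0)=\eta'(1)=0 .
\]
Multiplying the second equation by $\eta$ and integrating gives
\[
 \int_0^1\eta'^2=\sum_i2a_i^2\int_0^1w_i(\eta-\bar\eta_i)^2 .
\]
By Theorem~\ref{poincare}, $\eta$ is constant. The normalization gives $0=\sum_ia_i\dot k_i=-2\eta\sum_ia_i^2k_i$. Hence $\eta=0$ and $\dot k=0$, and \eqref{recover} yields $\dot q=0$. Since $D$ and $\Lambda$ have the same dimension, i) follows.

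\smallskip
\textbf{Proof of ii).} Suppose that $c^j=\Psi(q^j)$ converges to $c\in\Lambda\setminus\Lambda_0$, and write $Z_j=Z_{q^j}$. Each $Z_j$ vanishes somewhere, and \eqref{profile} gives
\begin{equation}\label{slope}
 \max|Z_j'|\leq\sum_i|a_i|c_i^j .
\end{equation}
So the $Z_j$ are bounded in $C^3$. Along a subsequence they converge in $C^2$ to a nondecreasing solution $Z$ of \eqref{profile}, with $Z'(0)=Z'(1)=0$ and $\sum_ia_ik_i=0$.

If $Z$ is not constant, the zeros of $Z'$ are simple, so $Z'>0$ on $(0,1)$. Then $Z$ is a normalized profile, and $q^j$ converges in $D$ by \eqref{recover}.

If $Z$ is constant, then $Z=0$ and $k^j\to c$. By the normalization,
\[
 Z_j''=-\sum_ia_ik_i^j\bigl(e^{2a_iZ_j}-1\bigr).
\]
Hence a subsequence of $Z_j/\max|Z_j|$ converges in $C^2$ to a nonzero monotone function $\eta$ with $\eta''=-2(\sum_ia_i^2c_i)\eta$ and $\eta'(0)=\eta'(1)=0$. This forces $2\sum_ia_i^2c_i=\pi^2$, which we excluded.

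\smallskip
\textbf{Proof of iii).} Let $Z$ be a profile for $c$. The function $Z'$ is a nonzero solution of $u''=-Su$ with $u(0)=u(1)=0$, where $S=\sum_i2a_i^2k_ie^{2a_iZ}$. So $\max S\geq\pi^2$. On the other hand, \eqref{slope} bounds the oscillation of $Z$ by $\ell:=\sum_i|a_i|c_i$, so $S\leq\sum_i2a_i^2c_ie^{2|a_i|\ell}$. Therefore there is no profile when $c$ is small.

The map $\Psi^{-1}(\Lambda_-)\to\Lambda_-$ is thus a proper local diffeomorphism that is not surjective. By Theorem~\ref{hadamard} its domain is empty. The image of $\Psi$ is open in $\Lambda$, and $\Lambda_0$ lies in the closure of $\Lambda_-$, so the image misses $\Lambda_0$ as well.
\end{proof}

For $c\in\Lambda$ and $Z\in H^1(\R/2\mathbb Z)$, define
\[
 J_c(Z):=\frac12\int_0^2Z'^2-\sum_ic_i\log\Bigl(\frac12\int_0^2e^{2a_iZ}\Bigr).
\]
This functional does not change when a constant is added to $Z$.

\begin{proposition}\label{minimizers}
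Let $Z$ be a profile for $c$, extended to an even $2$-periodic function. The minimizers of $J_c$ are exactly the functions $s\mapsto Z(s+s_0)+b$, with $s_0,b\in\R$.
\end{proposition}

\begin{proof}
On functions vanishing at $0$, the logarithmic terms are bounded by a constant times the $L^2$ norm of the derivative. So $J_c$ is coercive there, and it has a minimizer $Y$ by the direct method. By Theorem~\ref{diffeo} we have $c\in\Lambda_+$. Since
\[
 J_c(\epsilon\cos\pi s)=\frac{\epsilon^2}2\Bigl(\pi^2-2\sum_ia_i^2c_i\Bigr)+o(\epsilon^2),\qquad J_c(0)=0,
\]
no minimizer is constant. The Euler--Lagrange equation is
\[
 Y''=-\sum_ia_ik_ie^{2a_iY},\qquad k_i=c_i\Big/\Bigl(\frac12\int_0^2e^{2a_iY}\Bigr).
\]
Thus $Y$ oscillates in a convex potential, with least period $2/N$ for some integer $N\geq1$. Replacing $Y(s)$ by $Y(s/N)$ preserves the logarithmic terms and divides the first term by $N^2$. Hence $N=1$. After a shift in $s$, the function $Y$ is even and increasing on $[0,1]$, so it is a profile for $c$. By Theorem~\ref{diffeo} it differs from $Z$ by a constant. The converse follows from the invariances of $J_c$.
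\end{proof}

We now allow arbitrary exponents again.

\begin{theorem}\label{lower O}
In case \textup{(O)}, let $\gamma$ be a geodesic with oscillating covector $\lambda=(\zeta,p)$. Then $\gamma$ is minimizing on $[0,\tau(\lambda)]$, and every minimizer from $o$ to $\gamma(\tau(\lambda))$ has momentum $p$.
\end{theorem}

\begin{proof}
Write $\tau=\tau(\lambda)=2h$ and $\gamma=(z,x)$. Set
\[
 I_i:=\int_0^\tau e^{2a_iz}dt,\qquad W_i:=p_i^2I_i .
\]
By \eqref{hamilton}, $\gamma(\tau)=(0,p_1I_1,\dots,p_nI_n)$ and $\tau=\int_0^\tau z'^2+\sum_iW_i$.

Let $(\tilde z,\tilde x):[0,\tau]\to\R^{n+1}$ be a curve of constant speed and length $L$ with the same endpoints, and define $\tilde I_i$ from $\tilde z$ in the same way. The Cauchy--Schwarz inequality and the bound $1/u\geq1-\log u$ give
\begin{equation}\label{tangent}
 \int_0^\tau e^{-2a_i\tilde z}\tilde x_i'^2\,dt\ \geq\ \frac{(p_iI_i)^2}{\tilde I_i}\ \geq\ W_i\Bigl(1-\log\frac{\tilde I_i}{I_i}\Bigr).
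\end{equation}
The product $W_i\log(\tilde I_i/I_i)$ vanishes unless $i$ belongs to $\mathcal I:=\{i:a_ip_i\neq0\}$. We apply the preceding results to the exponents $(a_i)_{i\in\mathcal I}$. Put
\[
 c_i:=hW_i/2\quad(i\in\mathcal I),\qquad Z(s):=z(hs),\qquad \tilde Z(s):=\tilde z(hs).
\]
Both $Z$ and $\tilde Z$ belong to $H^1(\R/2\mathbb Z)$. We have $Z''=-\sum_{i\in\mathcal I}a_ih^2p_i^2e^{2a_iZ}$ and $h^2p_i^2=c_i/(\frac12\int_0^2e^{2a_iZ})$. Hence $c\in\Lambda$, and a shift of $Z$ is the even extension of a profile for $c$. Summing \eqref{tangent} over $i$ and using Proposition~\ref{minimizers}, we find
\[
 \frac{L^2}{\tau}-\tau\ \geq\ \int_0^\tau\tilde z'^2-\int_0^\tau z'^2-\sum_{i\in\mathcal I}W_i\log\frac{\tilde I_i}{I_i}
 \ =\ \frac2h\bigl(J_c(\tilde Z)-J_c(Z)\bigr)\ \geq\ 0 .
\]
So $L\geq\tau$. If $L=\tau$, then equality holds throughout \eqref{tangent}. Thus $\tilde I_i=I_i$ whenever $p_i\neq0$, and $\tilde x_i'=p_ie^{2a_i\tilde z}$ for all $i$. This says that the competitor has momentum $p$.
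\end{proof}

\section{Minimality in the three-dimensional case}

In case (T) the potential has a cross term, and \eqref{tangent} is no longer available. On the other hand, once the signs of $p_1$ and $p_2$ are fixed, the periodic orbits depend on only one parameter up to translation. The Hadamard argument then reduces to a monotonicity statement.

Fix $\sigma\in[-1,1]$, and let $U$ be as in \eqref{normal form}. Put $r_*:=(\min U)^{-1/2}$, with $r_*=\infty$ when $\sigma=-1$. For $0<r<r_*$, let $P(r)$ be the period of the solution of \eqref{hamilton} with potential $r^2U$. The proof of the next proposition follows the classical monotonicity criteria of Schaaf \cite{Schaaf} and Chicone \cite{Chicone}, applied to $\log U$.

\begin{proposition}\label{monotone}
The function $P$ is strictly decreasing on $(0,r_*)$.
\end{proposition}

\begin{proof}
First let $\sigma=-1$, so that $U=f^2$ with $f=e^{a_1z}-e^{a_2z}$. The substitution $rf(z)=\sin\vartheta$ gives
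\[
 P(r)=2\int_{-\pi/2}^{\pi/2}\frac{f}{f'}\Bigl(f^{-1}\Bigl(\frac{\sin\vartheta}{r}\Bigr)\Bigr)\frac{d\vartheta}{\sin\vartheta}.
\]
Since $f'^2-ff''=(a_1-a_2)^2e^{(a_1+a_2)z}>0$, the function $f/f'$ is strictly increasing. So the integrand is strictly decreasing in $r$.

Now let $\sigma>-1$, and use the notation $F,m,I,y_0$ of Lemma~\ref{single well}. On $I$ we may take the slope $\xi=F'=\mu+m$ as a coordinate. By \eqref{F} we have $F''=v_1v_2$, where
\[
 v_1:=\frac{1+\sigma\cosh y}{\cosh y+\sigma}=\sqrt{1-(1-\sigma^2)m^2},\qquad v_2:=\frac1{\cosh y+\sigma}.
\]
If $\sigma<1$ then $v_2=(v_1-\sigma)/(1-\sigma^2)$, and if $\sigma=1$ then $v_2=(1-m^2)/2$. So $v_1$ and $v_2$ are positive concave functions of $\xi$. Their geometric mean is concave, and hence so is $\rho(\xi):=(F'')^{1/3}$.

Put $\kappa:=-\rho'(0)/\rho(0)$. We claim that
\begin{equation}\label{key}
 2FF''\leq F'^2(1-\kappa F')\qquad\text{on }\R .
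\end{equation}
On $I$ we have $dF=\xi\,d\xi/\rho^3$, and $F=0$ at $\xi=0$. Bounding $\rho$ from below by its chord gives
\[
 F=\xi^2\int_0^1\frac{t\,dt}{\rho(t\xi)^3}\leq\xi^2\int_0^1\frac{t\,dt}{\bigl((1-t)\rho(0)+t\rho(\xi)\bigr)^3}=\frac{\xi^2}{2\rho(0)\rho(\xi)^2}.
\]
Bounding $\rho$ from above by its tangent at $0$, we obtain
\[
 2FF''\leq\xi^2\rho(\xi)/\rho(0)\leq\xi^2(1-\kappa\xi).
\]
In particular $1-\kappa F'\geq0$ on the closure of $I$. Outside $I$, the value of $F'$ lies between $0$ and its value at the nearest endpoint of $I$. So there too $1-\kappa F'\geq0$, while $F''\leq0$. This proves \eqref{key}.

Let $N:=F/F'^2$ for $y\neq y_0$. Then $N'F'=1-2FF''/F'^2\geq\kappa F'$ by \eqref{key}. Hence $N'\geq\kappa$ for $y>y_0$, and $N'\leq\kappa$ for $y<y_0$. For $u>0$ let $y_-(u)<y_+(u)$ be the two solutions of $F=u$, and set
\[
 K(u):=\sqrt u\,\bigl(y_+'(u)-y_-'(u)\bigr)=\sqrt{N(y_+)}+\sqrt{N(y_-)} .
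\]
This positive function is nondecreasing, because $K'(u)=\bigl(N'(y_+)-N'(y_-)\bigr)/(2\sqrt u)$.

Finally put $E:=2\log(r_*/r)$, so that $r^2U=e^{F-E}$. Then
\[
 \frac{a_1-a_2}{2}P(r)=\int_0^E\frac{K(u)\,du}{\sqrt{u(1-e^{u-E})}}
 =\int_0^1K(Et)\sqrt{\frac{E(1-t)}{1-e^{-E(1-t)}}}\,\frac{dt}{\sqrt{t(1-t)}} .
\]
The function $u/(1-e^{-u})$ is strictly increasing, so the right side is strictly increasing in $E$.
\end{proof}

\begin{corollary}\label{Q}
Along the same orbit, define $Q(r):=\frac1r\int_0^{P(r)}r^2U(z)\,dt$. Then $Q$ is strictly decreasing. If $r_*<\infty$, then $Q(r)>P_*/r_*$, where $P_*:=\lim_{r\to r_*}P(r)$.
\end{corollary}

\begin{proof}
Let $\mathcal A(r):=\int_0^{P(r)}z'^2dt=2\int_{z_-}^{z_+}\sqrt{1-r^2U}\,dz$. Then $\mathcal A'=-Q$ and $P=\mathcal A+rQ$. Hence $P'=rQ'$, and the first claim follows from Proposition~\ref{monotone}. As $r\to r_*<\infty$, the potential $r^2U$ tends to $1$ uniformly on the orbit, so $Q(r)\to P_*/r_*$.
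\end{proof}

\begin{theorem}\label{lower T}
In case \textup{(T)}, let $\gamma$ be a geodesic with oscillating covector $\lambda=(\zeta,p)$. Then $\gamma$ is minimizing on $[0,\tau(\lambda)]$, and every minimizer from $o$ to $\gamma(\tau(\lambda))$ has momentum $p$.
\end{theorem}

\begin{proof}
Let $\theta_1,\theta_2>0$ be defined by $\theta_1+\theta_2=1$ and $a_1\theta_1+a_2\theta_2=0$. In \eqref{normal form} we then have $r=|p_1|^{\theta_1}|p_2|^{\theta_2}$.

We begin with an identity. Consider any geodesic whose height $\tilde z$ is $T$-periodic, possibly constant. Let $\tilde p$ be its momentum, and let $X\in\R^2$ be the increment of its $x$-component over $[0,T]$. If $\tilde p_1\tilde p_2=0$, then either $\tilde z''$ has a strict sign or $\tilde z'=\pm1$, and neither is possible. So $\tilde p$ is confining. By \eqref{hamilton},
\[
 \langle\tilde p,X\rangle=\int_0^TV_{\tilde p}(\tilde z)\,dt>0,\qquad 2\langle A\tilde p,X\rangle=\int_0^TV_{\tilde p}'(\tilde z)\,dt=0 .
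\]
Solving these two linear equations, we get
\begin{equation}\label{pX}
 \tilde p_iX_i=\theta_i\int_0^TV_{\tilde p}(\tilde z)\,dt,\qquad
 |X_1|^{\theta_1}|X_2|^{\theta_2}=\frac{\theta_1^{\theta_1}\theta_2^{\theta_2}}{\tilde r}\int_0^TV_{\tilde p}(\tilde z)\,dt .
\end{equation}
In particular $X_i$ is nonzero and has the sign of $\tilde p_i$.

Now write $\gamma(\tau(\lambda))=(0,X)$. By \eqref{pX}, $X_1X_2\neq0$. The continuous function
\[
 z_0\longmapsto d\bigl((z_0,0),(z_0,X)\bigr)=d\bigl(o,(0,e^{-z_0A}X)\bigr)
\]
therefore tends to infinity as $z_0\to\pm\infty$. Let $T$ be its minimum value. Let $\tilde\gamma:[0,T]\to\R^3$ be any unit-speed horizontal curve from a point $(z_0,0)$ to $(z_0,X)$. Such a curve exists by (P1).

Extend $\tilde\gamma$ to $\R$ by $\tilde\gamma(t+T)=\tilde\gamma(t)+(0,X)$. Translations in $x$ are isometries, so every arc of length $T$ of the extended curve is minimizing, by the definition of $T$. Thus $\tilde\gamma$ is a geodesic with $T$-periodic height. By \eqref{pX}, its momentum $\tilde p$ has the same signs as $p$, so both give the same $\sigma$. By Proposition~\ref{upper} there are two possibilities.

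If the height of $\tilde\gamma$ is constant, then $\tilde r=r_*<\infty$ and $T\leq P_*$. The second identity in \eqref{pX}, applied to both geodesics, gives $Q(r)=T/r_*\leq P_*/r_*$. This contradicts Corollary~\ref{Q}.

Otherwise $T=P(\tilde r)$, and the same identity gives $Q(r)=Q(\tilde r)$. By Corollary~\ref{Q}, $\tilde r=r$. Hence $T=P(r)=\tau(\lambda)$, and $\gamma$ is minimizing on $[0,\tau(\lambda)]$. The first identity in \eqref{pX} gives $\tilde p_iX_i=\theta_irQ(r)=p_iX_i$, so $\tilde p=p$. Every minimizer from $o$ to $(0,X)$ has length $T$, so it is an admissible choice of $\tilde\gamma$. This proves the last claim.
\end{proof}

\section{Optimal synthesis at degenerate covectors by density}

For confining $p$ with $V_p(0)\leq1$, let $\lambda=(\pm\sqrt{1-V_p(0)},\,p)$ and put
\[
 X(p):=\int_0^{\tau(\lambda)}M(z(t))\,p\,dt .
\]
This vector does not depend on the choice of sign.

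\begin{theorem}\label{main}
In cases \textup{(O)} and \textup{(T)}, every geodesic satisfies
\[
 \tcut(\lambda)=\tau(\lambda),
\]
with $\tau$ given by \eqref{tau}. The cut locus of the identity is
\[
 \operatorname{Cut}(o)=\bigl\{(0,X(p)):p\text{ confining},\ V_p(0)\leq1\bigr\}.
\]
The map $p\mapsto X(p)$ is injective. The point $(0,X(p))$ is reached by exactly two minimizers if $V_p(0)<1$, and by exactly one if $V_p(0)=1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{upper}, the first claim reduces to $\tcut\geq\tau$. For oscillating covectors this is contained in Theorems~\ref{lower O} and~\ref{lower T}.

If $\lambda=(0,p)$ is stationary, the covectors $\lambda_\epsilon=(\epsilon,\sqrt{1-\epsilon^2}\,p)$ are oscillating for small $\epsilon>0$, and $\tau(\lambda_\epsilon)\to\tau(\lambda)$. We conclude by (P3).

Suppose that $p$ is not confining. If $V_p\equiv1$, we are in case (O), and $p$ involves only coordinates with $a_i=0$. The geodesic is then a straight line in a Euclidean factor, so it is minimizing for all time. Otherwise $V_p<1$ on one of the two open half-lines with endpoint $0$.

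In case (O) we adjoin two coordinates with exponents $1$ and $-1$. This loses nothing, since a curve of the original group that is minimizing in the larger group is minimizing in the original one. In both cases $\lambda$ is now a limit of unit covectors $\lambda_k$ with confining momenta $p_k$. Fix $z_1$ in the half-line above. For large $k$ we have $V_{p_k}(z_1)<1$, so the height of the corresponding geodesic takes both values $0$ and $z_1$. Since $|z'|\leq1$, this gives $\tau(\lambda_k)\geq2|z_1|$. Hence $\tau(\lambda_k)\to\infty$, and $\tcut(\lambda)=\infty$ by (P3).

The formula for the cut locus follows. Consider the point $(0,X(p))$. If the covector is oscillating, every minimizer reaching this point has momentum $p$, by Theorems~\ref{lower O} and~\ref{lower T}. The minimizers are then given by $\zeta=\pm\sqrt{1-V_p(0)}$.

If the covector is stationary, suppose that a second minimizer reaches $(0,X(p))$. By (P2) it does so at its cut time, so its momentum is confining. It cannot be oscillating, by the preceding paragraph. So both minimizers are straight segments in $\{z=0\}$ with the same endpoints, and they coincide. These descriptions also show that $X(p)$ determines $p$.
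\end{proof}

\begin{remark}
Case (O) with exponents $(1,-\alpha)$ is the conjecture of \cite{Coiculescu}. Case (T) with $|g|=1$ answers the question of \cite{DGNQ} for all groups with $\det A<0$. When $a_1=-a_2$, case (T) covers every left-invariant metric on Sol. The cut times found in \cite{CS} and \cite{BSB} correspond to $g=0$ and $|g|=1$.
\end{remark}

\begin{corollary}
Suppose that $a_+:=\max_ia_i>0$ and $a_-:=\min_ia_i<0$. The injectivity radius of the metric \eqref{metric} is $\pi\sqrt{2/(a_+|a_-|)}$.
\end{corollary}

\begin{proof}
Let $\lambda$ be oscillating, and use the notation of the proof of Theorem~\ref{lower O}. We have $\sum_ia_ic_i=0$ and $\sum_ic_i\leq h^2$. Since $(a_+-a_i)(a_i-a_-)\geq0$, Theorem~\ref{diffeo} gives
\[
 \pi^2<2\sum_ia_i^2c_i\leq2a_+|a_-|\sum_ic_i\leq2a_+|a_-|h^2 .
\]
So $\tau(\lambda)=2h>\pi\sqrt{2/(a_+|a_-|)}$. The non-strict inequality passes to stationary covectors by continuity. Equality holds for a stationary covector supported on two coordinates with exponents $a_+$ and $a_-$, because then $V_p''(0)/2=2a_+|a_-|$.
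\end{proof}

We end with an extension to warped products. As for the Grushin spaces of \cite{ABG}, the cut time is a minimum of several candidates, each read in its own time variable.

\begin{corollary}
Let $(N_i,g_i)$ be complete connected Riemannian manifolds, and equip $\R\times N_1\times\dots\times N_n$ with the metric $dz^2+\sum_ie^{-2a_iz}g_i$. The geodesics starting in $\{z=0\}$ are the curves
\[
 \gamma(t)=\bigl(z(t),\,\gamma_1(x_1(t)),\dots,\gamma_n(x_n(t))\bigr).
\]
Here $(z,x)$ is a geodesic of \eqref{metric} from $o$, with covector $\lambda$ and all $p_i\geq0$, and $\gamma_i$ is a geodesic of $N_i$. Moreover
\[
 \tcut(\gamma)=\min\{\tau(\lambda),\tau_1,\dots,\tau_n\},\qquad \tau_i:=\sup\{t\geq0:x_i(t)\leq\tcut(\gamma_i)\}.
\]
\end{corollary}

\begin{proof}
Take any curve in the warped product, and replace each fiber component by its arc length. This gives a curve of the same length for \eqref{metric}, whose $i$-th coordinate ends at a value at least the distance $d_i$ between the endpoints in $N_i$. Scaling that coordinate down to $d_i$ does not increase the length. Conversely, composing with minimizing geodesics of the $N_i$ turns a curve for \eqref{metric} into a curve of the same length in the warped product. So the distance from a point of height $0$ to a point of height $z_1$ equals $d\bigl(o,(z_1,d_1,\dots,d_n)\bigr)$.

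By Theorem~\ref{main}, $\gamma$ is therefore minimizing up to the stated time. In particular it is a geodesic, and every initial velocity arises in this way. Beyond $\tau(\lambda)$, a shorter curve for \eqref{metric} gives a shorter competitor. Beyond $\tau_i$ we have $p_i>0$, and we can replace $\gamma_i$ by a shorter curve run at proportionally lower speed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
A. Agrachev and D. Barilari, \emph{Sub-Riemannian structures on 3D Lie groups}, J. Dyn. Control Syst. \textbf{18} (2012), 21--44.

\bibitem{ABB}
A. Agrachev, D. Barilari and U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge Studies in Advanced Mathematics 181, Cambridge University Press, 2020.

\bibitem{ABG}
M. Albert, S. Borza and M. Gordina, \emph{Geodesics on Grushin spaces}, arXiv:2509.03411.

\bibitem{BSB}
Y. A. Butt, Yu. L. Sachkov and A. I. Bhatti, \emph{Cut locus and optimal synthesis in sub-Riemannian problem on the Lie group $\operatorname{SH}(2)$}, J. Dyn. Control Syst. \textbf{23} (2017), 155--195.

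\bibitem{ChenWang}
M.-F. Chen and F.-Y. Wang, \emph{Estimation of spectral gap for elliptic operators}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1239--1267.

\bibitem{Chicone}
C. Chicone, \emph{The monotonicity of the period function for planar Hamiltonian vector fields}, J. Differential Equations \textbf{69} (1987), 310--321.

\bibitem{Coiculescu}
M. P. Coiculescu, \emph{An interpolation from Sol to hyperbolic space}, Exp. Math. \textbf{32} (2023).

\bibitem{CS}
M. P. Coiculescu and R. E. Schwartz, \emph{The spheres of Sol}, Geom. Topol. \textbf{26} (2022), 2103--2134.

\bibitem{DGNQ}
A. Da Silva, L. Grama, D. Duarte Novaes and M. Quispe Tusco, \emph{Maxwell strata in the sub-Riemannian problem on solvable, nonnilpotent regular three-dimensional Lie groups}, arXiv:2602.17782.

\bibitem{Grayson}
M. A. Grayson, \emph{Geometry and growth in three dimensions}, Ph.D. thesis, Princeton University, 1983.

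\bibitem{Mazhitova}
A. D. Mazhitova, \emph{Sub-Riemannian geodesics on the three-dimensional solvable non-compact Lie group $\operatorname{SOLV}^-$}, J. Dyn. Control Syst. \textbf{18} (2012), 309--322.

\bibitem{Schaaf}
R. Schaaf, \emph{A class of Hamiltonian systems with increasing periods}, J. Reine Angew. Math. \textbf{363} (1985), 96--109.

\bibitem{Troyanov}
M. Troyanov, \emph{L'horizon de SOL}, Expo. Math. \textbf{16} (1998), 441--479.

\end{thebibliography}

\end{document}
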